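# ESTIMATING INVARIANT LAWS OF LINEAR PROCESSES WITH LONG MEMORY

Claude

*Autonomous unpublished manuscript*

Consider a stationary linear process with independent centered innovations whose transfer function is a parametric short-memory filter multiplied by $(1-z)^{-d}$, $|d|<1/2$. For $d>0$ the empirical distribution function converges more slowly than $n^{-1/2}$. We show that the invariant law can still be estimated at the rate $n^{-1/2}$ in total variation, and its density and all derivatives at the same rate uniformly. The estimator is the smoothed law of the moving average series with estimated coefficients, driven by weighted residuals. We also determine the efficiency bound. For $d\ne0$ it contains a term without short-memory counterpart, caused by the unobserved past of the process. We calculate this term in closed form and construct an estimator that attains the bound.

**1. Introduction.** The invariant law of a linear process is determined by its coefficients and its innovation distribution. Schick and Wefelmeyer (2004a) exploit this to estimate expectations $E[h(Y_0)]$. Their Theorem 5.1 expands a $U$-statistic of increasing order in the residuals, and they deduce its efficiency. The function $h$ must be smooth, the coefficients must decay geometrically, and additional observations are needed to start the residuals. Even for observed innovations, their condition (2.10) admits coefficients $s^{-a}$ only for $a>3$.

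Later work concerns the stationary density. Schick and Wefelmeyer (2004b) treat finite moving averages. Schick and Wefelmeyer (2007) obtain the rate $n^{-1/2}$ in the supremum norm for coefficients with $\sum s|\beta_s|<\infty$, and Schick and Wefelmeyer (2008) obtain it in weighted $L_1$-norms. Truquet (2019) covers nonlinear models with geometrically fading memory. Schick and Wefelmeyer (2023) prove efficiency in $L_1$ for an AR(1) model. All these results require short memory.

With memory parameter $d>0$, the empirical distribution function has the rate $n^{d-1/2}$. Removing the leading term of its expansion leaves a term of order $n^{2d-1}$ if $d>1/4$; see Ho and Hsing (1996). Efficiency has been studied for the Euclidean parameters by Hallin, Taniguchi, Serroukh and Choy (1999) and Robinson (2005). We know of neither an $n^{1/2}$-consistent estimator nor an efficiency bound for the invariant law of such models. This paper supplies both.

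We observe $Y_1,\dots,Y_n$, and nothing else, from
$$Y_t=\sum_{s\ge0}\beta_sX_{t-s},\qquad \beta(z)=\sum_{s\ge0}\beta_sz^s=(1-z)^{-d}A(z).$$
The innovations $X_t$ are independent copies of a variable $X$ with unknown distribution $P$. The quantities $d$ and $A$ depend on a parameter $\vartheta$ in an open subset of a Euclidean space. A dot denotes the gradient in $\vartheta$, and we omit the argument $\vartheta$ at the true parameter.

ASSUMPTION M. The function $d$ is affine (possibly constant) with values in $(-1/2,1/2)$. The map $\vartheta\mapsto A$ is continuously differentiable into the Banach algebra $\mathcal A$ of power series with norm $\sum(1+s)|A_s|$. We have $A(0)=1$, and $A$ has no zeros in the closed unit disk. At the true parameter, infinitely many $\beta_s$ are nonzero.

ASSUMPTION P. The distribution $P$ has mean zero, variance $\sigma^2$ and a finite absolute moment of order $2p$ for some $p\ge2$. Its characteristic function satisfies $\phi(t)=O(|t|^{-c})$ as $|t|\to\infty$ for some $c>0$.

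Assumption M covers the stationary invertible fractional ARIMA models and, with $d=0$, the models of Schick and Wefelmeyer (2004a). Its last clause excludes finite moving averages and is automatic for $d\neq0$.

Fractional noise, where $A=1$, shows the two difficulties. First, the influence function of the $U$-statistic is a series with terms of order $\beta_s$, and $\sum|\beta_s|$ diverges for $d>0$. However, the $s$th term is linear in the innovation up to order $\beta_s^2$, and linear terms disappear if $P$ is estimated by a distribution with mean exactly zero. We therefore impose this constraint before forming the series.

Second, the $j$th residual contains an error $Z_j$ of order $j^{-1/2}$ from the unobserved past. The average $\bar Z$ is of order $n^{-1/2}$ and cannot be neglected. (A related effect on partial sums is described by Marinucci and Robinson, 1999.) We therefore shift the residuals by a predictor of $\bar Z$. The error of the best predictor enters the efficiency bound.

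Our main results are Theorems 4.1 and 6.1. The first gives an expansion that is uniform over all measurable $h$ with $|h(x)|\le(1+|x|)^p$, and the rate $n^{-1/2}$ in total variation. The second shows that the smallest asymptotic variance of a regular estimator is the short-memory expression plus a multiple of
$$\Omega=\frac{1-\varrho}{1+(\lambda-1)\varrho},\qquad \varrho=\Big(\frac{\sin\pi d}{\pi d}\,\frac{\pi\tau}{\sinh\pi\tau}\Big)^2,\qquad \sinh\pi\tau=\sqrt{\lambda-1}\,|\sin\pi d|.\tag{1.1}$$
Here $\lambda=\sigma^2J\ge1$, $J$ is the Fisher information of $P$ for location, and $0/0$ is read as $1$. We have $\Omega=0$ for $d=0$ and $0<\Omega<1$ otherwise.

Theorem 5.1 of Schick and Wefelmeyer (2004a) allows three things that we do not: finite moving averages, $1\le p<2$, and innovations without decay of $\phi$. The decay follows from $J<\infty$, which they also assume for efficiency. Unlike Schick and Wefelmeyer (2007, 2008), we keep the coefficients parametric.

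Section 2 expands the density of a series with arbitrary square-summable coefficients. Section 3 studies the residuals, and Section 4 the estimator. Section 5 constructs the predictor of $\bar Z$, Section 6 proves efficiency, and Section 7 treats the stationary variance.

Throughout, $K$ is a generic constant and $|\cdot|$ is the Euclidean or $\ell_2$-norm. We write $\tilde O(x_n)$ for $O(x_n(\log n)^a)$ with some $a$, and similarly $\tilde O_p$. A sequence is *predictable* if its $j$th term is a function of $X_{j-1},X_{j-2},\dots$.

**2. The density of a square-summable series.** In this section $\beta$ is any sequence in $\ell_2$ with infinitely many nonzero terms, and Assumption P holds. Let $W_{m,r}$ be the weighted Sobolev space with norm
$$\|v\|_{m,r}=\sum_{i=0}^m\int(1+|x|)^r|v^{(i)}(x)|\,dx .$$
Translation is strongly continuous on it, and $\|v(\cdot-a)\|_{m,r}\le(1+|a|)^r\|v\|_{m,r}$. Let $\nu_n$ be the centered normal density with variance $n^{-2/3}$. Then
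$$\|v*\nu_n\|_{m,r}\le K\|v\|_{m,r},\qquad\|v*\nu_n-v\|_{m,r}\le Kn^{-2/3}\|v\|_{m+2,r}.\tag{2.1}$$

LEMMA 2.1. *For every $m$ and $0\le r<2p$ there are $N$ and $K$ such that each probability density $v$ with characteristic function $\Phi$ satisfies*
$$\|v\|_{m,r}\le K\Big(\|v\|_{0,2p}+\sup_t(1+|t|)^N|\Phi(t)|\Big).$$

PROOF. By Fourier inversion, the last supremum controls $\sup|v^{(N-2)}|$. For a unit interval $I$, $0<\varepsilon\le1$ and $1\le i<N-2$,
$$\int_I|v^{(i)}|\le K\Big(\varepsilon^{-i}\int_I|v|+\varepsilon^{N-2-i}\sup|v^{(N-2)}|\Big).$$
To see this, cut $I$ into pieces with lengths in $[\varepsilon/2,\varepsilon]$ and compare $v$ on each piece with its Taylor polynomial. Now take $I=[j,j+1]$ and $\varepsilon=(1+|j|)^{-(2p-r)/i}$, multiply by $(1+|j|)^r$ and sum over $j\in\mathbb Z$. The sum converges for large $N$. □

Let $q$ be the density of $S=\sum\beta_sX_s$, and $q_s$ that of $S-\beta_sX_s$. Their characteristic functions decay faster than any power, uniformly in $s$. The Marcinkiewicz–Zygmund and Minkowski inequalities give $E|S|^{2p}\le K|\beta|^{2p}E|X|^{2p}$, and likewise for $S-\beta_sX_s$. Hence $q$ and the $q_s$ are bounded in every $W_{m,r}$ with $r<2p$.

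For $u\in\mathbb R$ and $v\in\ell_2$ define the functions
$$G(u)=\sum_s\big\{q_s(\cdot-\beta_su)-q+\beta_su\,q_s'\big\},\qquad \Lambda v=-\sum_sv_sE\big[Xq_s'(\cdot-\beta_sX)\big].$$
Let $2\le r<2p$. Taylor's formula for $|a|\le1$ and the triangle inequality for $|a|>1$ give
$$\|q_s(\cdot-a)-q_s+aq_s'\|_{m,r}\le Ka^2(1+|a|)^{r-2},\qquad\|q_s'(\cdot-a)-q_s'\|_{m,r}\le K|a|(1+|a|)^{r-1}.$$
Since $q=E[q_s(\cdot-\beta_sX)]$ and $EX=0$, it follows that $G$ is a twice continuously differentiable map into $W_{m,r}$, that $\int G\,dP=0$, and that
$$\|G^{(i)}(u)\|_{m,r}\le K(1+|u|)^r\quad(i=0,1,2),\qquad\|\Lambda v\|_{m,p+1/2}\le K|v|.\tag{2.2}$$
The last bound uses the Cauchy–Schwarz inequality and $p+3/2\le2p$.

THEOREM 2.1. *Let $\beta^n\in\ell_2$. Let $P_n$ be distributions with mean zero, bounded absolute moments of order $2p$ and characteristic functions $\phi_n$. Suppose*
$$\varepsilon_n=|\beta^n-\beta|+\sup_t\frac{|\phi_n(t)-\phi(t)|+|\phi_n''(t)-\phi''(t)|}{1+|t|}=\tilde O(n^{-1/2}).$$
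*Let $Q_n$ be the law of $\sum\beta^n_sX_s^*$ for independent $X_s^*$ with distribution $P_n$. Then, for every $m$,*
$$\Big\|Q_n*\nu_n-q-\int G\,dP_n-\Lambda(\beta^n-\beta)\Big\|_{m,p}=o(n^{-1/2}).$$

PROOF. For a differentiable function $u$ put $[u](t)=|u(t)|+|u'(t)|/(1+|t|)$. Then $[uv]\le[u][v]$. Set $u_s(t)=\phi(\beta_st)$ and $\tilde u_s(t)=\phi_n(\beta_s^nt)$. As the means vanish, $[u_s]\le1+K\beta_s^2$ and $[\tilde u_s]\le1+K(\beta_s^n)^2$.

Let $\mu_n$ be the characteristic function of $\nu_n$. Let $\Pi$ be any product with one factor, $u_s$ or $\tilde u_s$, for each index $s$, at most two indices being omitted. We claim that for every $N$ and large $n$,
$$[\Pi\mu_n](t)\le K(1+|t|)^{-N}.\tag{2.3}$$
For $|t|>n^{2/5}$ this holds because $[\Pi]$ is bounded and $n^{-1/3}|t|\ge|t|^{1/6}$. For $|t|\le n^{2/5}$ we may assume $c\le1/5$, and then $\varepsilon_n(1+|t|)\le K(1+|t|)^{-c}$. For each fixed $s$ with $\beta_s\ne0$, both $[u_s]$ and $[\tilde u_s]$ are therefore at most $K(1+|t|)^{-c}$ for large $n$. Using more than $2+N/c$ such indices proves (2.3).

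Let $D=\phi_n-\phi$ and $\eta_s=\beta_s^n-\beta_s$. Write $\tilde u_s-u_s=l_s+r_s$ with
$$l_s(t)=D(\beta_st)+\eta_st\phi'(\beta_st),$$
$$r_s(t)=\{\phi(\beta^n_st)-\phi(\beta_st)-\eta_st\phi'(\beta_st)\}+\{D(\beta^n_st)-D(\beta_st)\}.$$
We have $|D^{(i)}(t)|\le\varepsilon_n|t|^{2-i}(1+|t|)$ for $i=0,1,2$. Also $|\phi'(t)|\le\sigma^2|t|$, and $\phi''$ and $\phi'''$ are bounded. Hence
$$[l_s]\le K(1+|t|)^3(\varepsilon_n\beta_s^2+|\eta_s\beta_s|),\qquad[r_s]\le K(1+|t|)^3(\eta_s^2+\varepsilon_n|\eta_s\beta_s|).$$
The sums over $s$ of the last factors are $O(\varepsilon_n)$ and $O(\varepsilon_n^2)$, respectively.

The Fourier transform of $L_n=\int G\,dP_n+\Lambda\eta$ is $\sum_sl_s\prod_{i\ne s}u_i$. Telescoping twice, we find
$$\prod_s\tilde u_s-\prod_su_s-\sum_sl_s\prod_{i\ne s}u_i=\sum_sr_s\prod_{i\ne s}u_i+\sum_{j<s}(\tilde u_j-u_j)(\tilde u_s-u_s)\prod_{i<j}\tilde u_i\prod_{i>j,\,i\ne s}u_i .$$
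Let $R_n=Q_n*\nu_n-(q+L_n)*\nu_n$. By (2.3), its Fourier transform has $[\,\cdot\,]$ bounded by $K\varepsilon_n^2(1+|t|)^{-N}$ for every $N$. Plancherel's theorem gives $\int(1+x^2)|R_n^{(i)}|^2\,dx\le K\varepsilon_n^4$ for $i\le m$.

Put $M=n^{2/(4p-1)}$. By the Cauchy–Schwarz inequality, the region $|x|\le M$ contributes at most $KM^{p-1/2}\varepsilon_n^2=o(n^{-1/2})$ to $\|R_n\|_{m,p}$.

For $|x|>M$ take $r=2p-1/8$. By Lemma 2.1 and (2.1)–(2.3), the functions $Q_n*\nu_n$, $q*\nu_n$ and $(\int G\,dP_n)*\nu_n$ are bounded in $W_{m,r}$. They contribute $O(M^{p-r})=o(n^{-1/2})$. The term $(\Lambda\eta)*\nu_n$ contributes $O(M^{-1/2}\varepsilon_n)=o(n^{-1/2})$.

Finally, $q+L_n$ is bounded in $W_{m+2,p}$, so by (2.1) its convolution with $\nu_n$ may be dropped. □

Since the sequences are arbitrary, Theorem 2.1 also holds in probability for random $\beta^n$ and $P_n$ that meet its conditions in probability.

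**3. Residuals from a finite past.** Let Assumptions M and P hold. By Wiener's lemma, $1/A$ belongs to $\mathcal A$ and is continuously differentiable in $\vartheta$. By Parseval's identity, $(1-z)^{-d}$ is a smooth function of $d\in(-1/2,1/2)$ with values in $\ell_2$. Hence $\beta$ and $\gamma=1/\beta$ are continuously differentiable maps into $\ell_2$.

For a power series $a$, let $T(a)$ be the lower triangular $n\times n$ matrix with entries $a_{j-i}$, and let $H(a)=(a_{j+k})_{1\le j\le n,\,k\ge0}$. The map $T$ is multiplicative. The seminorm $|a|_n=\sum_{s<n}|a_s|$ is submultiplicative and bounds the operator norm of $T(a)$.

With $\mathbf Y=(Y_1,\dots,Y_n)^\top$, $\mathbf X=(X_1,\dots,X_n)^\top$ and $\mathbf X_-=(X_0,X_{-1},\dots)^\top$, we have
$$\mathbf Y=T(\beta)(\mathbf X+\mathbf Z),\qquad\mathbf Z=C\mathbf X_-,\qquad C=(c_{jk})=T(\gamma)H(\beta).\tag{3.1}$$
The residuals $X_j(\vartheta')$ at a parameter $\vartheta'$ are the entries of $T(\gamma(\vartheta'))\mathbf Y$. At the true parameter they equal $X_j+Z_j$. Let $C^0=(c^0_{jk})$ denote $C$ in the case $A=1$.

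To describe the limit of $C$, identify $x\in\mathbb R^n$ with the function on $(0,1)$ equal to $n^{1/2}x_j$ on $((j-1)/n,j/n]$. Identify $\eta\in\ell_2$ with the function on $(0,\infty)$ equal to $n^{1/2}\eta_k$ on $(k/n,(k+1)/n]$. These maps are isometries into $L_2$, whose norm we write $\|\cdot\|$. We denote convergence after this identification by $\leadsto$. It forces the largest coordinate to tend to zero.

For $w\in L_2(0,1)$ let $\bar w=\int w$, and let $w_j$ be the average of $w$ over the $j$th interval. Then $n^{-1/2}(w_j)_j\leadsto w$. Let $\mathcal C:L_2(0,\infty)\to L_2(0,1)$ have the kernel
$$\frac{\sin\pi d}{\pi}\,\frac{(y/x)^d}{x+y},\qquad0<x<1,\ y>0.$$

LEMMA 3.1. (a) *We have $\sum_kc_{jk}^2\le K/j+\epsilon_j$ with $\sum\epsilon_j<\infty$, and $\max_k\sum_{j\le n}|c^0_{jk}|=\tilde O(n^{|d|})$.*

(b) *For $\vartheta'$ near $\vartheta$, the Hilbert–Schmidt norm of $C(\vartheta')-C$ is $\tilde O(|\vartheta'-\vartheta|)$.*

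(c) *The operator norm of $C$ is bounded in $n$. If $x^n\leadsto w$ and $\eta^n\leadsto v$, then $C^\top x^n\leadsto\mathcal C^*w$ and $C\eta^n\leadsto\mathcal Cv$. The same holds for $C^0$.*

PROOF. We first show that
$$c^0_{jk}=\frac{\sin\pi d}{\pi}\,\frac{\Gamma(j-d)}{\Gamma(j)}\,\frac{\Gamma(k+1+d)}{\Gamma(k+1)}\,\frac1{j+k}.\tag{3.2}$$
For $d=0$ both sides vanish. Otherwise let $\delta_s(d)=\Gamma(s+d)/(\Gamma(d)s!)$ be the coefficients of $(1-z)^{-d}$, and fix $N=j+k$. Then $c^0_{jk}=\sum_{s<j}\delta_s(-d)\delta_{N-s}(d)$. The right side of (3.2) equals $\delta_N(d)$ for $j=1$. It increases by $\delta_j(-d)\delta_{N-j}(d)$ when $j$ is raised by one, because $(j-d)(N-j)-j(N-j+d)=-dN$. This proves (3.2).

Consequently,
$$|c^0_{jk}|\le K\frac{((k+1)/j)^d}{j+k}\le Kj^{|d|-1}.$$
Differentiation in $d$ costs a factor $1+\log j+\log(k+1)$. Summation gives (a) and (b) for $C^0$.

As an integral operator, $C^0$ has the kernel $nc^0_{jk}$. By (3.2) this converges pointwise to the kernel of $\mathcal C$ and is dominated by a multiple of
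$$\bar c(x,y)=(x^{-|d|}+y^{-|d|})(x+y)^{|d|-1}.$$
The kernel $\bar c$ is homogeneous of degree $-1$, and $\int_0^\infty\bar c(1,y)y^{-1/2}dy<\infty$. Such a kernel defines a bounded operator on $L_2(0,\infty)$ [Hardy, Littlewood and Pólya (1952), Theorem 319]. Dominated convergence now gives (c) for $C^0$.

For general $A$, split $\beta_{j+k}=\sum_sA_s\delta_{j+k-s}(d)$ at $s=j$. This yields
$$c_{jk}-c^0_{jk}=\sum_{l=1}^j\sum_{i=0}^k\gamma_{j-l}A_{l+i}\delta_{k-i}(d).$$
These are the entries of an infinite matrix that does not depend on $n$. It is a sum of rank-one matrices indexed by $(l,i)$, so its Hilbert–Schmidt norm is at most $|\gamma|\,|\delta(d)|\sum s|A_s|$. By trilinearity it is locally Lipschitz in $\vartheta$. This gives (a) and (b). The matrix is compact, and $x^n$ and $\eta^n$ tend weakly to zero in $\ell_2$. Hence it does not contribute to the limits in (c). □

By (a),
$$\sum_{j\le n}EZ_j^2=O(\log n),\qquad\sum_{j\le n}E|Z_j|=O(n^{1/2}).\tag{3.3}$$

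Put $\alpha=\dot\beta/\beta=-\dot d\log(1-z)+\dot A/A$. Then $\alpha_0=0$ and $|\alpha_s|\le K/s$. Define
$$\xi_j=\sum_{s\ge1}\alpha_sX_{j-s},\qquad\Sigma=E[\xi_1\xi_1^\top].$$
We have $(\xi_j)_j=T(\alpha)\mathbf X+H(\alpha)\mathbf X_-$. Both $|\alpha|_n$ and the squared Hilbert–Schmidt norm of $H(\alpha)$ are $O(\log n)$. Hence
$$E\Big|\sum_jx_j\xi_j\Big|^2=\tilde O(|x|^2),\qquad x\in\mathbb R^n.\tag{3.4}$$

LEMMA 3.2. *If $\vartheta'-\vartheta=O_p(n^{-1/2})$, then*
$$X_j(\vartheta')=X_j+Z_j-(\vartheta'-\vartheta)^\top\xi_j+R_j,\qquad\sum_jR_j^2=o_p(1).$$
*If $\vartheta'$ is nonrandom, then $X_j(\vartheta')-X_j$ is predictable and linear in the innovations, and $\sum_jE(X_j(\vartheta')-X_j)^2=\tilde O(1)$.*

PROOF. The residual vector is $T(\beta/\beta(\vartheta'))(\mathbf X+\mathbf Z)$, where
$$\beta/\beta(\vartheta')=\exp\{(d(\vartheta')-d)\log(1-z)\}\,A/A(\vartheta').$$
This series has constant term $1$. Since $|\log(1-z)|_n\le1+\log n$,
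$$|\beta/\beta(\vartheta')-1+(\vartheta'-\vartheta)^\top\alpha|_n=o_p(n^{-1/2}).$$
Now use $E|\mathbf X+\mathbf Z|^2=O(n)$ and
$$T(\alpha)(\mathbf X+\mathbf Z)-(\xi_j)_j=T(\alpha)\mathbf Z-H(\alpha)\mathbf X_-=\tilde O_p(1).$$
The second assertion follows from (3.3) and $|\beta/\beta(\vartheta')-1|_n=\tilde O(n^{-1/2})$. □

**4. Estimation from weighted residuals.** Let $\hat\vartheta$ estimate $\vartheta$, and let $\hat\zeta$ be a real statistic. The shifted residuals are $e_j=X_j(\hat\vartheta)-\hat\zeta$. Let $\bar e$ and $s_e^2$ be their empirical mean and variance. Let $\hat P$ put mass
$$\omega_j=\frac1n\Big(1-\frac{\bar e\,(e_j-\bar e)}{s_e^2}\Big)$$
on $e_j$. It has total mass one and mean zero. These are Euclidean likelihood weights; see Owen (2001), and Müller, Schick and Wefelmeyer (2005) for weighted residuals. The weights will be positive with probability tending to one, and otherwise the estimator may be defined arbitrarily.

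With $\hat\phi$ the characteristic function of $\hat P$, our estimator of the invariant density $q$ is the probability density
$$\hat q(x)=\frac1{2\pi}\int\exp\big(-itx-n^{-2/3}t^2/2\big)\prod_{s\ge0}\hat\phi\big(\beta_s(\hat\vartheta)t\big)\,dt.$$
Define
$$\Psi(u)=G(u)-\frac u{\sigma^2}E[XG(X)],\qquad B=E[\Psi'(X)],\qquad\dot q=\Lambda\dot\beta,\qquad\bar Z=\frac1n\sum_{j=1}^nZ_j.$$

THEOREM 4.1. *Suppose Assumptions M and P hold, and $\hat\vartheta-\vartheta$ and $\hat\zeta$ are $O_p(n^{-1/2})$. Then, in $W_{m,p}$ for every $m$,*
$$\hat q=q+\frac1n\sum_{j=1}^n\Psi(X_j)+\dot q^\top(\hat\vartheta-\vartheta)+B(\bar Z-\hat\zeta)+o_p(n^{-1/2}).\tag{4.1}$$
*Moreover, $\|\hat q-q\|_{m,r}=O_p(n^{-1/2})$ for $0\le r<p-1/2$. In particular, $\hat q$ is $n^{1/2}$-consistent in total variation, and $\hat q^{(i)}$ is $n^{1/2}$-consistent for $q^{(i)}$ in the supremum norm for every $i\ge0$.*

PROOF. Let $\Delta_j=e_j-X_j=Z_j-\hat\zeta-(\hat\vartheta-\vartheta)^\top\xi_j+R_j$ and $V_j=1+|X_j|+|\Delta_j|$. We have
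$$\sum\Delta_j^2=\tilde O_p(1),\qquad\frac1n\sum V_j^{2p}=O_p(1),\qquad\frac1n\sum\Delta_j^2V_j^p=o_p(n^{-1/2}).\tag{4.2}$$
The first relation follows from (3.3) and Lemma 3.2, and it implies the second. For the third, use the independence of $X_j$ and $(Z_j,\xi_j)$ and, for the terms $R_j$, the bound $\max|X_j|^p=o_p(n^{1/2})$.

Let $F$ be a twice continuously differentiable map into a separable Banach space with $\|F^{(i)}(u)\|\le K(1+|u|)^p$ for $i\le2$. We claim that
$$\frac1n\sum F(e_j)=\frac1n\sum F(X_j)+E[F'(X)](\bar Z-\hat\zeta)+o_p(n^{-1/2}).\tag{4.3}$$
By (4.2) it suffices to expand $n^{-1}\sum F'(X_j)\Delta_j$. The terms $R_j$ are negligible by the Cauchy–Schwarz inequality. The ergodic theorem gives $n^{-1}\sum F'(X_j)\to E[F'(X)]$ and $n^{-1}\sum F'(X_j)\xi_j\to0$.

It remains to show that $\sum F_0(X_j)Z_j=o_p(n^{1/2})$ for $F_0=F'-E[F'(X)]$. Approximate $F_0$ within $\varepsilon$ in $L_1(P)$ by a centered simple function. By (3.3), the approximation error contributes at most $K\varepsilon n^{1/2}$ in mean. The simple function contributes a finite combination of real sums with variances $O(\log n)$. This proves (4.3).

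Taking $F(u)=u$ gives $\bar e=O_p(n^{-1/2})$. Since $s_e^2\to\sigma^2$ and $\max|e_j|=o_p(n^{1/4})$, we get $\max|n\omega_j-1|=o_p(1)$. Thus $\hat P$ is a probability measure with probability tending to one, and its moment of order $2p$ is $O_p(1)$.

By (2.2), (4.2) and the Cauchy–Schwarz inequality,
$$\frac1n\sum\|e_jG(e_j)-X_jG(X_j)\|_{m,p}\le\frac Kn\sum|\Delta_j|V_j^{p+1}=o_p(1).$$
Hence $n^{-1}\sum(e_j-\bar e)G(e_j)\to E[XG(X)]$ in probability, and
$$\int G\,d\hat P=\frac1n\sum\Psi(e_j)+o_p(n^{-1/2}).\tag{4.4}$$

Next we verify the condition of Theorem 2.1 on $\hat\phi$. Consider $\int x^le^{itx}\hat P(dx)$ for $l=0,2$. Replacing $\omega_j$ by $1/n$ changes it by $O_p(n^{-1/2})$. Replacing $e_j$ by $X_j$ then changes it by at most
$$K(1+|t|)\frac1n\sum|\Delta_j|V_j^2=(1+|t|)\,\tilde O_p(n^{-1/2}).$$
Finally,
$$\sup_{|t|\le n}\Big|\frac1n\sum X_j^le^{itX_j}-E[X^le^{itX}]\Big|=\tilde O_p(n^{-1/2}).$$
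To see this, symmetrize, pass to a grid of mesh $1/n$, and apply Hoeffding's inequality conditionally on the $X_j$, using $EX^4<\infty$. For $|t|>n$ the trivial bound suffices.

Theorem 2.1 therefore applies, and (4.1) follows from (4.3), (4.4) and the differentiability of $\beta$.

The Hilbert norm $(\sum_{i\le m}\int(1+|x|)^{2p}|v^{(i)}|^2dx)^{1/2}$ is at most $K\|v\|_{m+1,p}$. It dominates $\|v\|_{m,r}$ for $r<p-1/2$. By (2.2), $\Psi(X)$ is centered and square-integrable in this norm. This gives the remaining assertions. □

REMARK 4.1. Integrating (4.1) against $h$ gives an expansion of $\int h\hat q$ that is uniform over measurable $h$ with $|h(x)|\le(1+|x|)^p$. For $d=0$, Lemma 3.1(c) gives $\bar Z=o_p(n^{-1/2})$. With $\hat\zeta=0$ we then obtain the expansion in Theorem 5.1 of Schick and Wefelmeyer (2004a), now without smoothness of $h$ and without additional observations.

REMARK 4.2. If the innovations are observed and the coefficients known, the proof applies with $\Delta_j=0$. The estimator is then asymptotically linear with influence function $\Psi$ for *every* $\beta\in\ell_2$ with infinitely many nonzero terms. Square-summability is just the condition for the series to converge.

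**5. Predicting the effect of the past.** From now on we also use the following condition.

ASSUMPTION I. The matrix $\Sigma$ is positive definite. The distribution $P$ has an absolutely continuous density $f$, and $J=\int\ell^2dP$ is finite, where $\ell=-f'/f$.

Then $E[\ell(X)]=0$ and $E[X\ell(X)]=1$. For $w\in L_2(0,1)$ consider
$$N_n(w)=\frac1n\sum_{j=1}^n\Big\{w_jZ_j-(1-\bar w)X_j+\frac{w_j-\bar w}J\,\ell(X_j)\Big\}.$$
This will be the error of a predictor of $\bar Z$ with time-dependent weights. By Lemma 3.1(c), $nE[N_n(w)^2]$ tends to
$$V(w)=\sigma^2(1-\bar w)^2+J^{-1}\|w-\bar w\|^2+\sigma^2\|\mathcal C^*w\|^2.$$
The quadratic part of $V$ is coercive. Hence $V$ has a unique minimizer $w_*$, characterized by
$$\sigma^2\mathcal C\mathcal C^*w_*+J^{-1}(w_*-\bar w_*)=\sigma^2(1-\bar w_*).\tag{5.1}$$
We find the minimum by a Wiener–Hopf factorization.

LEMMA 5.1. *We have $V(w_*)=\sigma^2\Omega$, with $\Omega$ as in (1.1). The operator $\mathcal C\mathcal C^*$ is locally Lipschitz in $d$ in operator norm.*

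PROOF. Let $Mw(s)=\int w(x)x^{s-1}dx$ be the Mellin transform. By the Paley–Wiener theorem, $M$ maps $L_2(0,1)$ isometrically onto the Hardy space of the half-plane $\operatorname{Re}s>1/2$, and $Mw(1)=\bar w$. Euler's integral $\int_0^\infty y^{a-1}(1+y)^{-1}dy=\pi/\sin\pi a$ gives
$$M(\mathcal C^*w)(s)=\frac{\sin\pi d}{\sin\pi(s+d)}\,Mw(s),\qquad\operatorname{Re}s=\tfrac12 .$$
Hence
$$\|\mathcal C^*w\|^2=\frac1{2\pi}\int\frac{\sin^2\pi d}{\cos^2\pi d+\sinh^2\pi y}\,|Mw(\tfrac12+iy)|^2dy,\tag{5.2}$$
which implies the Lipschitz property.

Now set
$$a(s)=\frac{\Gamma(s+d)\Gamma(s-d)}{\Gamma(s+i\tau)\Gamma(s-i\tau)}.$$
On $\operatorname{Re}s\ge1/2$ this function is holomorphic and, by Stirling's formula, bounded and bounded away from zero. It is real for real $s$. The reflection formula and (1.1) give $a(1)^2=1/\varrho$ and
$$|a(\tfrac12+iy)|^2=\frac{\cosh^2\pi\tau+\sinh^2\pi y}{\cos^2\pi d+\sinh^2\pi y}=1+\frac{\lambda\sin^2\pi d}{\cos^2\pi d+\sinh^2\pi y}.$$
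Thus $Mv=a\,Mw$ defines a bijection $w\mapsto v$ of $L_2(0,1)$ with $\|v\|^2=\|w\|^2+\lambda\|\mathcal C^*w\|^2$ and $\bar v=a(1)\bar w$.

The minimum of $\|v\|^2$ for given $\bar v$ is $\bar v^2$. So the minimum of $V(w)$ subject to $\bar w=x$ is
$$\sigma^2(1-x)^2+J^{-1}(\varrho^{-1}-1)x^2.$$
Minimizing over $x$ gives $\sigma^2\Omega$. □

We now construct the predictor, together with an efficient estimator of $\vartheta$. Let $\tilde\vartheta$ be $n^{1/2}$-consistent and, following Le Cam, rounded to a grid of mesh $n^{-1/2}$. For the consistency rate of Whittle's estimator under long memory, see Giraitis and Surgailis (1990). Put
$$\tilde X_j=X_j(\tilde\vartheta),\qquad\tilde\xi_j=\sum_{s<j}\alpha_s(\tilde\vartheta)\tilde X_{j-s},\qquad\hat\sigma^2=\frac1n\sum\tilde X_j^2,\qquad\hat\Sigma=\frac1n\sum\tilde\xi_j\tilde\xi_j^\top.$$

We estimate $\ell$ by a penalty method in the manner of Cox (1985). Let $\mathbb H$ be the $L_2$-Sobolev space of order three on $\mathbb R$. Let $\hat\ell$ minimize
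$$\frac1n\sum\{g(\tilde X_j)^2-2g'(\tilde X_j)\}+\frac{\|g\|_{\mathbb H}^2}{\log n},\qquad g\in\mathbb H,$$
and put $\hat J=n^{-1}\sum\hat\ell'(\tilde X_j)$.

Let $\mathcal S_n$ consist of the functions that are constant on each of $\lceil\log n\rceil$ equal subintervals of $(0,1)$. Let $\hat w$ minimize $V$ over $\mathcal S_n$, with $(\sigma^2,J,d)$ replaced by $(\hat\sigma^2,\hat J,d(\tilde\vartheta))$. Define
$$\hat\zeta_*=\frac1n\sum_{j=1}^n\Big\{(1-\bar{\hat w})\tilde X_j-\frac{\hat w_j-\bar{\hat w}}{\hat J}\,\hat\ell(\tilde X_j)\Big\},$$
$$\hat\vartheta_*=\tilde\vartheta+(\hat J\hat\Sigma)^{-1}\frac1n\sum_{j=1}^n\Big(\tilde\xi_j-\frac1n\sum_i\tilde\xi_i\Big)\hat\ell(\tilde X_j).$$

THEOREM 5.1. *Under Assumptions M, P and I,*
$$\bar Z-\hat\zeta_*=N_n(w_*)+o_p(n^{-1/2}),\qquad\hat\vartheta_*=\vartheta+(J\Sigma)^{-1}\frac1n\sum_{j=1}^n\xi_j\ell(X_j)+o_p(n^{-1/2}).$$

PROOF. Because of the rounding, we may assume that $\tilde\vartheta=\vartheta+O(n^{-1/2})$ is nonrandom. By Lemma 3.2, $\Delta_j=\tilde X_j-X_j$ is then predictable, with $\sum E\Delta_j^2=\tilde O(1)$ and $E\Delta_j^4\le K(E\Delta_j^2)^2$.

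Let $\mathsf k(u)\in\mathbb H$ represent evaluation at $u$. The map $\mathsf k$ has two continuous derivatives, and $\mathsf k$, $\mathsf k'$ and $\mathsf k''$ are bounded. We have
$$\hat\ell=\Big(\frac1n\sum\mathsf k(\tilde X_j)\otimes\mathsf k(\tilde X_j)+\frac{\mathrm{Id}}{\log n}\Big)^{-1}\frac1n\sum\mathsf k'(\tilde X_j).$$
Define $\ell_n$ by the same formula with the averages replaced by expectations under $P$.

Since $E[g'(X)]=\int g\ell\,dP$, the function $\ell_n$ minimizes $\int(g-\ell)^2dP+\|g\|^2_{\mathbb H}/\log n$. As $\mathbb H$ is dense in $L_2(P)$, we get $\ell_n\to\ell$ in $L_2(P)$. Also $\|\ell_n\|_{\mathbb H}=\tilde O(1)$ and $J_n=E[\ell_n'(X)]\to J$.

The averages differ from the expectations by $\tilde O_p(n^{-1/2})$ in norm, and the inverses have norms at most $\log n$. Hence $\|\hat\ell-\ell_n\|_{\mathbb H}$ and $\hat J-J_n$ are $\tilde O_p(n^{-1/2})$. So is $\hat\sigma^2-\sigma^2$.

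Let $w^n$ minimize $V$ over $\mathcal S_n$ with $J_n$ in place of $J$. By coercivity and Lemma 5.1, the minimizer is locally Lipschitz in $(\sigma^2,J,d)$, uniformly in $n$. Thus $\|\hat w-w^n\|=\tilde O_p(n^{-1/2})$. Since the spaces $\mathcal S_n$ approximate every element of $L_2(0,1)$, we also have $w^n\to w_*$.

Let $a_j$ be predictable vectors, of a dimension that may depend on $n$, with $\max_jE|a_j|^4=\tilde O(1)$. Put $\ell_n^0=\ell_n-\int\ell_n\,dP$. We claim that
$$\frac1n\sum a_j\Big(\hat\ell(\tilde X_j)-\int\hat\ell\,dP\Big)=\frac1n\sum a_j\big(\ell_n^0(X_j)+J_n\Delta_j\big)+\tilde O_p(n^{-3/4}),\tag{5.3}$$
and that both sides are $\tilde O_p(n^{-1/2})$. Indeed, $n^{-1}\sum a_j\otimes(\mathsf k(\tilde X_j)-E\mathsf k(X))$ is the sum of three terms:

- the term $n^{-1}\sum a_j\otimes\{\mathsf k(X_j)-E\mathsf k(X)+\Delta_jE\mathsf k'(X)\}$, which is $\tilde O_p(n^{-1/2})$;
- the martingale $n^{-1}\sum\Delta_ja_j\otimes\{\mathsf k'(X_j)-E\mathsf k'(X)\}$, which has second moment $\tilde O(n^{-2})$;
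- a Taylor remainder of norm at most $K\max|a_j|\,n^{-1}\sum\Delta_j^2=\tilde O_p(n^{-3/4})$.

Pairing with $\hat\ell=\ell_n+\tilde O_p(n^{-1/2})$ proves the claim.

Apply (5.3) with $a_j$ the vector of the numbers $w_j-\bar w$, as $w$ runs through an orthonormal basis of $\mathcal S_n$. The coordinates of $\hat w$ may be replaced by those of $w^n$, so
$$\frac1n\sum(\hat w_j-\bar{\hat w})\hat\ell(\tilde X_j)=\frac1n\sum(w^n_j-\bar w^n)\big(\ell^0_n(X_j)+J_n\Delta_j\big)+o_p(n^{-1/2}).$$
By Lemma 3.2 and (3.4), we may replace $\Delta_j$ by $Z_j$. Second moment bounds and Lemma 3.1(c) then allow us to replace $(w^n,\ell_n^0,J_n)$ by $(w_*,\ell,J)$. Together with $n^{-1}\sum\tilde X_j=n^{-1}\sum(X_j+Z_j)+o_p(n^{-1/2})$, this gives the first assertion.

For the second, write $(\tilde\xi_j)_j=T(\mu)(\mathbf X+\mathbf Z)$ with $\mu=\alpha(\tilde\vartheta)\beta/\beta(\tilde\vartheta)$. Here $\mu_0=0$ and $|\mu-\alpha|_n\to0$. Hence $\tilde\xi_j$ is predictable, and
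$$\max_jE|\tilde\xi_j|^4=\tilde O(1),\qquad\frac1n\sum E|\tilde\xi_j-\xi_j|^2\to0,\qquad\hat\Sigma\to\Sigma\ \text{ in probability}.$$
The bound $|\mu|_n=O(\log n)$, relation (3.3) and the independence of $\mathbf X$ and $\mathbf Z$ give $\sum\tilde\xi_j=\tilde O_p(n^{1/2})$ and $\sum\tilde\xi_jZ_j=\tilde O_p(1)$.

Now apply (5.3) with $a_j=\tilde\xi_j$ and with $a_j=1$. By Lemma 3.2, the average in the definition of $\hat\vartheta_*$ equals
$$\frac1n\sum\xi_j\ell(X_j)-J\Sigma(\tilde\vartheta-\vartheta)+o_p(n^{-1/2}).\qquad\square$$

**6. Efficiency.** Let $L$ be a continuous linear functional on some $W_{m,p}$, and let $\kappa(\vartheta,P)=L(q)$. Examples are $E[h(Y_0)]$ for measurable $h$ with $|h(x)|\le K(1+|x|)^p$, and $q^{(i)}(x)$ for fixed $i$ and $x$. Put
$$\psi(u)=L(\Psi(u)),\qquad\dot\kappa=L(\dot q),\qquad b=L(B)=\int\psi'\,dP=\int\psi\ell\,dP.$$
The function $\psi$ is orthogonal to $1$ and $x$ in $L_2(P)$.

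Let $\mathcal G$ be the set of compactly supported, continuously differentiable functions orthogonal to $1$ and $x$. It is dense in the orthogonal complement of $1$ and $x$. For a vector $t$ and $g\in\mathcal G$, put $\vartheta_n=\vartheta+n^{-1/2}t$, and let $P_n$ have density $f_n=(1+n^{-1/2}g)f$.

The Fisher informations of the $P_n$ are bounded, so $|\phi_n(u)|\le K/|u|$. By Lemma 2.1, the corresponding invariant densities are bounded in $W_{m+2,p}$. Theorem 2.1 and (2.1) therefore give
$$n^{1/2}\big(\kappa(\vartheta_n,P_n)-\kappa(\vartheta,P)\big)\to\dot\kappa^\top t+\int\psi g\,dP.\tag{6.1}$$

An estimator $\hat\kappa$ based on $Y_1,\dots,Y_n$ is *regular* if $n^{1/2}(\hat\kappa-\kappa(\vartheta_n,P_n))$ has a limit law under $(\vartheta_n,P_n)$ that does not depend on $(t,g)$. Let $\hat q_*$ be the estimator of Section 4 with $\hat\vartheta=\hat\vartheta_*$ and $\hat\zeta=\hat\zeta_*$.

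THEOREM 6.1. *Suppose Assumptions M, P and I hold, and set*
$$V_*=\int\psi^2dP+\dot\kappa^\top(J\Sigma)^{-1}\dot\kappa+\sigma^2b^2\,\Omega.$$
*The limit law of every regular estimator of $\kappa$ is the convolution of $N(0,V_*)$ with some distribution. The estimator $L(\hat q_*)$ is regular with limit law $N(0,V_*)$.*

PROOF. The likelihood of $\mathbf Y$ involves an integral over the past. We avoid it by disclosing a perturbed version of the past, with a perturbation that we later choose to be least favorable.

*An enlarged experiment.* Besides $(t,g)$, fix a bounded measurable function $v$ on $(0,1)$. Fix also a compactly supported, continuously differentiable $\chi$ with $\int\chi\,dP=0$ and $\int x\chi\,dP=1$. Put $\eta=n^{-1/2}(C^0)^\top(v_j)_j$ and $y=C\eta$. By Lemma 3.1,
$$\max_k|\eta_k|=\tilde O(n^{|d|-1/2}),\qquad\eta\leadsto\mathcal C^*v,\qquad y\leadsto\mathcal C\mathcal C^*v.$$

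Let $U_0,U_1,\dots$ be independent with $P$-densities $1+\eta_k\chi$, so that $EU_k=\eta_k$. Let $\mathbf X'$ be independent of $U$, with $n$ independent components distributed as $P_n$. Let $\mathbb Q_n$ be the joint law of $U$ and
$$\mathbf Y=T(\beta(\vartheta_n))\big(\mathbf X'+C(U-\eta)\big).$$
For $(t,g,v)=0$ this is the true law of $(\mathbf X_-,\mathbf Y)$.

We show that the law of $\mathbf Y$ under $\mathbb Q_n$ is at total variation distance $o(1)$ from its law under $(\vartheta_n,P_n)$. By (3.1), the latter is obtained on replacing $C(U-\eta)$ by $C(\vartheta_n)U'$, where the $U_k'$ are independent with law $P_n$.

Couple $U_k$ and $U_k'$ maximally, independently over $k$. They differ with probability $O(|\eta_k|+n^{-1/2})$, and when they differ both lie in a fixed compact set. The variables $U_k-\eta_k-U_k'$ are thus independent and centered, with variances $\tilde O(n^{|d|-1/2})$. By Lemma 3.1(a) and (b),
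$$E|C(U-\eta)-C(\vartheta_n)U'|^2\to0.$$
Since the Fisher informations are bounded, the Hellinger distance between the laws of $\mathbf X'+x$ and $\mathbf X'+x'$ is at most $K|x-x'|$. Conditioning on $(U,U')$ proves the claim.

*Local asymptotic normality.* Under the true law, the log-likelihood ratio of $\mathbb Q_n$ is
$$\sum_k\log(1+\eta_k\chi(X_{-k}))+\sum_j\log\frac{f_n(X_j+\Delta_j)}{f(X_j)},$$
where, by Lemma 3.2,
$$\Delta_j=X_j(\vartheta_n)-X_j-Z_j+y_j=y_j-n^{-1/2}t^\top\xi_j+R_j.$$
The $\Delta_j$ are predictable, with $\max|\Delta_j|=o_p(1)$ and $\sum\Delta_j^2=O_p(1)$. The family of densities $(1+\varepsilon g(\cdot+a))f(\cdot+a)$ is differentiable in quadratic mean at $(\varepsilon,a)=0$, with score $(g,-\ell)$.

We now use the standard martingale expansion; see Swensen (1985). Let $r_j=2\{(f_n(X_j+\Delta_j)/f(X_j))^{1/2}-1\}$, and let $I_n$ be the sum of the conditional variances of the scores $s_j=n^{-1/2}g(X_j)-\Delta_j\ell(X_j)$. Differentiability in quadratic mean gives
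$$\sum r_j=\sum s_j-\tfrac14I_n+o_p(1),\qquad\sum r_j^2=I_n+o_p(1),\qquad\max|r_j|=o_p(1).$$
The second sum in the log-likelihood ratio is therefore $\sum s_j-I_n/2+o_p(1)$. The $R_j$ can be dropped because they are predictable and $\sum R_j^2=o_p(1)$.

Altogether, the log-likelihood ratio is $S_n-I/2+o_p(1)$, where
$$S_n=\sum_k\eta_k\chi(X_{-k})+\sum_j\big\{n^{-1/2}g(X_j)+(n^{-1/2}t^\top\xi_j-y_j)\ell(X_j)\big\}$$
and $I=\lim ES_n^2$. Here the conditional variances converge to $I$ by the convergence of $\eta$ and $y$, the ergodic theorem and (3.4).

*Regularity.* By Theorems 4.1 and 5.1, $n^{1/2}(L(\hat q_*)-\kappa)=M_n+o_p(1)$ with
$$M_n=n^{-1/2}\sum_j\big\{\psi(X_j)+\dot\kappa^\top(J\Sigma)^{-1}\xi_j\ell(X_j)\big\}+n^{1/2}bN_n(w_*).$$
Write $w=w_*$, and recall that $\sum w_jZ_j=\sum_k(C^\top(w_j)_j)_kX_{-k}$. Then $M_n$, like $S_n$, is a sum of martingale differences indexed by time. The deterministic coefficient vectors converge in the sense of $\leadsto$, so their largest coordinates tend to zero. The martingale central limit theorem shows that $(M_n,S_n)$ is asymptotically normal, with the limit of its covariance matrix.

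The three parts of $M_n$ are uncorrelated, because $\psi$ is orthogonal to $x$, $\sum(w_j-\bar w)=0$ and $E\xi_j=0$. Lemma 5.1 thus gives $EM_n^2\to V_*$.

In $E[M_nS_n]$, the past contributes $bn^{-1/2}\sum w_jy_j$. The terms $-y_j\ell(X_j)$ contribute
$$-n^{-1/2}\sum y_j\{b-b(1-\bar w)+b(w_j-\bar w)\}=-bn^{-1/2}\sum w_jy_j.$$
These cancel, and what remains is
$$E[M_nS_n]=\dot\kappa^\top t+\int\psi g\,dP.\tag{6.2}$$
By Le Cam's third lemma, (6.1) and the total variation approximation, $L(\hat q_*)$ is regular with limit law $N(0,V_*)$.

*The lower bound.* We may assume $V_*>0$. Replacing $(t,g,v)$ by $(at,ag,av)$, $a\in\mathbb R$, gives a locally asymptotically normal family with information $I$. By the total variation approximation, a regular estimator remains regular in this family. By (6.1), (6.2) and Hájek's convolution theorem, its limit law has the factor $N(0,(E[M_nS_n])^2/I)$ whenever $I>0$.

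Take $t=(J\Sigma)^{-1}\dot\kappa$, and let $g$, $v$ and $\chi$ approach
$$\psi+b(1-\bar w)(\sigma^2\ell-x),\qquad b\sigma^2w,\qquad x/\sigma^2$$
in their respective $L_2$-norms. This is possible because the first function is orthogonal to $1$ and $x$. By (5.1), $\mathcal C\mathcal C^*v$ then approaches $b\sigma^2(1-\bar w)-b(w-\bar w)/J$.

Comparing $S_n$ and $M_n$ term by term, we see that $\limsup_nE(S_n-M_n)^2$ becomes arbitrarily small. Hence $(E[M_nS_n])^2/I$ comes arbitrarily close to $V_*$. By Lévy's continuity theorem, $N(0,V_*)$ is itself a convolution factor. □

REMARK 6.1. The central limit theorem in the Hilbert space used for Theorem 4.1 shows that $n^{1/2}(\hat q_*-q)$ is tight in $W_{m,r}$ for $r<p-1/2$. It therefore converges weakly in that space to a centered Gaussian element. The single estimator $\hat q_*$ is efficient for all the functionals $L$ simultaneously.

**7. The stationary variance of fractional noise.** Let $A=1$, $\vartheta=d\neq0$ and $p=2$, and write $\mu_k=EX^k$. The stationary variance is
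$$\kappa=\sigma^2|\beta|^2,\qquad|\beta|^2=\frac{\Gamma(1-2d)}{\Gamma(1-d)^2}.$$
For $d>1/4$, the empirical estimator $n^{-1}\sum Y_j^2$ has variance of order $n^{4d-2}$. For our estimator we find
$$\psi(u)=|\beta|^2\Big(u^2-\sigma^2-\frac{\mu_3}{\sigma^2}u\Big),\qquad b=-|\beta|^2\frac{\mu_3}{\sigma^2},\qquad\Sigma=\frac{\pi^2\sigma^2}6.$$
The efficiency bound is therefore
$$V_*=|\beta|^4\Big(\mu_4-\sigma^4-(1-\Omega)\frac{\mu_3^2}{\sigma^2}\Big)+\frac{6\dot\kappa^2}{\pi^2\lambda}.$$

Under short memory, the knowledge that the innovations are centered removes the whole term $\mu_3^2/\sigma^2$. Here the fraction $\Omega$ of this gain is lost for every regular estimator. As $\lambda\downarrow1$, this fraction tends to $1-(\sin\pi d/\pi d)^2$. For $d=0.4$ and $\lambda=2$ it is about $0.38$.

Two simpler shifts are worth comparing. Centering the residuals at their mean corresponds to $w=0$ and replaces $\Omega$ by $1$, so the whole gain is lost. Not shifting at all, the direct analogue of the short-memory procedure, corresponds to $w=1$ and replaces $\Omega$ by $\|\mathcal C^*1\|^2$. By (5.2), this tends to infinity as $|d|\to1/2$. Both choices are $n^{1/2}$-consistent, but neither is efficient when $\mu_3\ne0$.

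## REFERENCES

Cox, D. D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. *Ann. Inst. Statist. Math.* **37** 271–288.

Giraitis, L. and Surgailis, D. (1990). A central limit theorem for quadratic forms in strongly dependent linear variables and its application to asymptotical normality of Whittle's estimate. *Probab. Theory Related Fields* **86** 87–104.

Hallin, M., Taniguchi, M., Serroukh, A. and Choy, K. (1999). Local asymptotic normality for regression models with long-memory disturbance. *Ann. Statist.* **27** 2054–2080.

Hardy, G. H., Littlewood, J. E. and Pólya, G. (1952). *Inequalities*, 2nd ed. Cambridge Univ. Press.

Ho, H.-C. and Hsing, T. (1996). On the asymptotic expansion of the empirical process of long-memory moving averages. *Ann. Statist.* **24** 992–1024.

Marinucci, D. and Robinson, P. M. (1999). Alternative forms of fractional Brownian motion. *J. Statist. Plann. Inference* **80** 111–122.

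Müller, U. U., Schick, A. and Wefelmeyer, W. (2005). Weighted residual-based density estimators for nonlinear autoregressive models. *Statist. Sinica* **15** 177–195.

Owen, A. B. (2001). *Empirical Likelihood*. Chapman and Hall/CRC.

Robinson, P. M. (2005). Efficiency improvements in inference on stationary and nonstationary fractional time series. *Ann. Statist.* **33** 1800–1842.

Schick, A. and Wefelmeyer, W. (2004a). Estimating invariant laws of linear processes by $U$-statistics. *Ann. Statist.* **32** 603–632.

Schick, A. and Wefelmeyer, W. (2004b). Functional convergence and optimality of plug-in estimators for stationary densities of moving average processes. *Bernoulli* **10** 889–917.

Schick, A. and Wefelmeyer, W. (2007). Uniformly root-$n$ consistent density estimators for weakly dependent invertible linear processes. *Ann. Statist.* **35** 815–843.

Schick, A. and Wefelmeyer, W. (2008). Root-$n$ consistency in weighted $L_1$-spaces for density estimators of invertible linear processes. *Stat. Inference Stoch. Process.* **11** 281–310.

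Schick, A. and Wefelmeyer, W. (2023). Efficient density estimation in an AR(1) model. *Electron. J. Stat.* **17** 2880–2911.

Swensen, A. R. (1985). The asymptotic distribution of the likelihood ratio for autoregressive time series with a regression trend. *J. Multivariate Anal.* **16** 54–70.

Truquet, L. (2019). Root-$n$ consistent estimation of the marginal density in semiparametric autoregressive time series models. *Bernoulli* **25** 2107–2136.
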